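# Global persistence of unit eigenvectors: the exact condition and the classification of compact branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem $Lx+sN(x)=\lambda Cx$, $\|x\|=1$, in real Banach spaces. We prove global persistence at every eigenvalue of odd algebraic multiplicity, with no transversality or differentiability assumption. The maps $C$ and $N$ may be noncompact. In every dimension at least three we prove two converses. At any eigenvalue of even algebraic multiplicity, some linear perturbation of finite rank destroys even local persistence. A set of eigenpoints is the set of trivial solutions on a compact branch, for some compact $N$, if and only if it satisfies one explicit balance condition. We also show that a conjecture of Benevieri, Calamai, Furi and Pera is false in its original form, and we prove a corrected version.

## 1. Known and new results

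Let $E,F$ be real Banach spaces and $S$ the unit sphere of $E$. Let $L,C:E\to F$ be bounded linear operators, and let $N:S\to F$ be continuous. Put $T(\lambda)=L-\lambda C$. We assume throughout:

**(H)** $J$ is an open interval, $T(\lambda)$ is Fredholm for all $\lambda\in J$, and $T(\hat\lambda)$ is invertible for some $\hat\lambda\in J$.

If $C$ is compact and some $T(\hat\lambda)$ is invertible, (H) holds with $J=\mathbb R$. Let
$$\Sigma=\{(s,\lambda,x)\in\mathbb R\times J\times S:\ Lx+sN(x)=\lambda Cx\},\qquad \Sigma^\pm=\Sigma\cap\{\pm s\ge0\}.$$
Solutions with $s=0$ are *trivial*. The *trace* of $D\subset\Sigma$ is $D_0=\{(\lambda,x):(0,\lambda,x)\in D\}$. An *eigenvalue* is a $\lambda\in J$ with $\ker T(\lambda)\ne0$. Its algebraic multiplicity $m(\lambda)$ is recalled in Section 2.

### Previous results

Benevieri, Calamai, Furi and Pera studied the following alternative of Rabinowitz type, with $J=\mathbb R$.

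> **(GP)** The component of $\Sigma$ containing $(0,\lambda_*,x_*)$ is unbounded or contains a trivial solution $(0,\lambda^*,x^*)$ with $\lambda^*\ne\lambda_*$.

* In [1] they proved (GP) for Hilbert spaces, $C$ compact, $N$ compact and $C^1$, and $\lambda_*$ simple.
* In [2] they replaced simplicity by two conditions: $\dim\ker T(\lambda_*)$ is odd, and $\operatorname{Im}T(\lambda_*)\cap C(\ker T(\lambda_*))=0$. The second condition, transversality, means that $m(\lambda_*)=\dim\ker T(\lambda_*)$. This is the strongest infinite-dimensional version of (GP) known to me.
* In [3] they proved (GP) for $E=F=\mathbb R^n$, $C=I$, $N$ continuous and $m(\lambda_*)$ odd. In that setting, the weights defined below and their vanishing sum on bounded components are due to them.
* In [5] they treated Banach spaces, under compactness and transversality, but only for the projection of $\Sigma$ to the $(s,\lambda)$-plane.

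For noncompact $N$, local persistence under transversality is proved in [6, 7]. Global perturbation of eigenvalues of families of linear operators is studied in [8].

### Weights

An *eigencomponent* is a connected component of $\{(\lambda,x)\in J\times S:T(\lambda)x=0\}$. An eigenvalue with one-dimensional kernel gives two eigencomponents, both points. Any other eigenvalue gives one, a sphere of positive dimension.

Put $\varepsilon(\lambda)=0$ if $m(\lambda)$ is even. Along the eigenvalues of odd multiplicity, taken in increasing order, let $\varepsilon$ be alternately $+1$ and $-1$. The overall choice of sign is immaterial. The *weight* of an eigencomponent $Z$ over $\lambda$ is
$$w(Z)=\begin{cases}\varepsilon(\lambda)&\text{if $Z$ is a point,}\\ 2\varepsilon(\lambda)&\text{otherwise.}\end{cases}$$
Extend $w$ additively to finite unions. A nonempty finite union $Z$ of eigencomponents is *balanced* if $w(Z)=0$.

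### Measures of noncompactness

Let $\alpha$ be the Kuratowski measure of noncompactness, and put
$$\omega(\lambda)=\sup\{c\geq 0:\ \alpha(T(\lambda)B)\ge c\,\alpha(B)\text{ for all bounded }B\subset E\}.$$
For $x\in S$, let $k(x)$ be the infimum of those $k\ge0$ such that $\alpha(N(B))\le k\alpha(B)$ for all subsets $B$ of some neighbourhood of $x$ in $S$.

We assume that $k(x)<\infty$ for all $x$. This holds when $N$ is the sum of a locally Lipschitz map and a continuous compact map. The set
$$\mathcal O=\{(s,\lambda,x)\in\mathbb R\times J\times S:\ |s|\,k(x)<\omega(\lambda)\}$$
is open and contains all trivial solutions (Section 3). For compact $N$ it is all of $\mathbb R\times J\times S$.

### New results

**Theorem A (global persistence).** *Let $X$ be any of $\Sigma,\Sigma^+,\Sigma^-$.*

1. *The trace of every compact component of $X\cap\mathcal O$ is empty or balanced.*
2. *Suppose $N$ is bounded and $\alpha(N(B))\le k\alpha(B)$ for all $B\subset S$. Let $m(\lambda_*)$ be odd, let $x_*$ be any corresponding unit eigenvector, and let $D$ be the component of $X$ containing $(0,\lambda_*,x_*)$. Then $D$ contains a trivial solution $(0,\lambda^*,x^*)$ with $\varepsilon(\lambda^*)=-\varepsilon(\lambda_*)$, or the $(s,\lambda)$-projection of $D$ lies in no compact subset of*
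$$\mathcal R=\{(s,\lambda)\in\mathbb R\times J:\ |s|\,k<\omega(\lambda)\}.$$

For compact $C$ and $N$, take $J=\mathbb R$ and $k=0$, so that $\mathcal R=\mathbb R^2$. Then (GP) holds in all Banach spaces, for continuous compact $N$, whenever $m(\lambda_*)$ is odd. It holds separately for $s\ge0$ and for $s\le0$. Moreover, $\lambda^*$ can be chosen of odd multiplicity, with an even total multiplicity strictly between $\lambda_*$ and $\lambda^*$.

The next theorem shows that the balance condition is the only restriction. Call $N$ *smooth of finite type* if $N=g\circ\pi|_S$, where $\pi:E\to\mathbb R^d$ is bounded and linear, and $g$ is a $C^\infty$ map from $\mathbb R^d$ into a finite-dimensional subspace of $F$. Such maps are compact.

**Theorem B (classification).** *Let $\dim E\ge3$ and let $Z$ be balanced.*

1. *There is a smooth $N$ of finite type for which $\Sigma$ has a compact component with trace exactly $Z$.*
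2. *If $\dim E=\infty$, any finite number of pairwise disjoint balanced sets can be realized in this way by a single $N$.*
3. *If $Z$ has no proper balanced subset, the conclusion of (1) also holds for every continuous compact map uniformly close enough to this $N$.*

**Theorem C (even multiplicity).** *Let $\dim E\ge3$ and let $\lambda_*$ be an eigenvalue with $m(\lambda_*)$ even. There is a bounded linear $N$ of finite rank such that $L+sN-\lambda C$ is invertible for all $(s,\lambda)\neq(0,\lambda_*)$ near $(0,\lambda_*)$.*

Particular examples of failure at even multiplicity appear in [1, 2, 3]. Theorems B and C apply to every pair $(L,C)$ satisfying (H). Both fail in dimension two (Section 5).

**Corollary.** *Let $\dim E\geq3$, let $C$ be compact, and let $J=\mathbb R$. For an eigenvalue $\lambda_*$ the following are equivalent.*

1. *$m(\lambda_*)$ is odd.*
2. *(GP) holds for every continuous compact $N$ and every unit eigenvector $x_*$.*
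3. *For every bounded linear $N$ of finite rank there are solutions $(s_j,\lambda_j,x_j)$ with $s_j\ne0$ and $(s_j,\lambda_j)\to(0,\lambda_*)$.*

The conjecture that motivated [1] is stronger than (GP). It concerns separable Hilbert spaces, compact $C$, continuous compact $N$ and a simple eigenvalue $\lambda_*$. It asserts that there is a connected set of *nontrivial* solutions whose closure contains a prescribed $(0,\lambda_*,x_*)$ and is unbounded or contains a trivial solution with $\lambda^*\ne\lambda_*$ [4, Conjecture 1.3 of the arXiv version].

**Theorem D.**

1. *This conjecture is false in every separable Hilbert space of dimension at least three.*
2. *Let $C$ and $N$ be compact, $J=\mathbb R$, and $m(\lambda_*)$ odd. Then, in arbitrary Banach spaces, its conclusion holds for at least one unit eigenvector $x_*$.*

**Sources of the methods.** Theorem A uses the degree argument of Rabinowitz [9], with $\|x\|-1$ as a complementing map in the sense of [10]. Using extension theorems to prove converses of bifurcation results is an idea I take from Ize [11]. The difficulty here is that the perturbation $sN(x)$ must be linear in $s$ and independent of $\lambda$. Lemma 5 overcomes this when a spare coordinate is available, and Section 4.3 does so when it is not.

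## 2. Spectral splitting and local indices

Put $\Theta=T(\hat\lambda)^{-1}C$, so that $T(\lambda)=T(\hat\lambda)(I-(\lambda-\hat\lambda)\Theta)$. We use the following standard consequences of (H) and analytic Fredholm theory [12, Chapters III–IV].

* Each $T(\lambda)$ has index zero, and the eigenvalues do not accumulate in $J$.
* For each eigenvalue $\lambda$, the number $(\lambda-\hat\lambda)^{-1}$ is an isolated point of the spectrum of $\Theta$, with a real Riesz projection of finite rank. This rank is $m(\lambda)$.

Let $[a,b]\subset J$ have endpoints that are not eigenvalues, and let $\Lambda$ be the finite set of eigenvalues in it. The sum of their Riesz projections gives splittings
$$E=E_0\oplus E_1,\qquad F=F_0\oplus F_1,\qquad F_i=T(\hat\lambda)E_i,\qquad n:=\dim E_0=\sum_{\lambda\in\Lambda}m(\lambda).$$
Both $L$ and $C$ respect these splittings, and $C_0=C|_{E_0}:E_0\to F_0$ is invertible. With $A=\hat\lambda+(\Theta|_{E_0})^{-1}$ we have
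$$T(\lambda)=C_0(A-\lambda)\oplus T_1(\lambda).\tag{1}$$
Here $T_1(\lambda):E_1\to F_1$ is invertible for all $\lambda\in[a,b]$. The complex spectrum of $A$ is $\Lambda$, with algebraic multiplicities $m(\lambda)$. We write $x_0$ for the $E_0$-component of $x$.

Suppose $\Lambda\neq\emptyset$. Scale a Jordan basis of $A$ so that the off-diagonal entries are small, and declare it orthonormal. This gives a Euclidean norm $|\cdot|$ on $E_0$, with unit sphere $M$, such that
$$\mu(u):=\langle Au,u\rangle\in(a,b)\qquad\text{for all }u\in M.\tag{2}$$
Define a tangent vector field $V$ on $M$ and a self-map $\phi$ of $\mathbb R\times E_0$ by
$$V(u)=Au-\mu(u)u,\qquad \phi(\lambda,u)=\big(\|u\|-1,\ (A-\lambda)u\big).$$
The components of $\phi^{-1}(0)$ are the eigencomponents over $\Lambda$. We identify them with the components of $V^{-1}(0)$ through $u\mapsto(\mu(u),u/\|u\|)$.

The following computation is essentially that of [3].

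**Lemma 1.** *There is $\sigma\in\{\pm1\}$ such that, for every eigencomponent $Z$ over $\Lambda$, the local Brouwer degree of $\phi$ at $Z$ is $\sigma w(Z)$. If $n\ge2$, the index of $V$ at $Z$ is also $\sigma w(Z)$.*

*Proof.* Linear interpolation between $\|\cdot\|$ and $|\cdot|$ moves the components of $\phi^{-1}(0)$ radially and keeps them disjoint. So we may use $|\cdot|$ in the definition of $\phi$.

Perturb the diagonal of the Jordan form to obtain a nearby $A'$ with distinct real eigenvalues $\nu_1<\dots<\nu_n$. Let $u$ be either unit eigenvector for $\nu_i$. On $\mathbb Ru\oplus u^\perp$, the operator $A'-\nu_i$ is block triangular with diagonal blocks $0$ and $B_i$. The number
$$\det B_i=\prod_{j\ne i}(\nu_j-\nu_i)$$
has sign $(-1)^{i-1}$.

The derivative of the perturbed vector field at $u$ is $B_i$. In coordinates on $\mathbb R\times\mathbb Ru\times u^\perp$, the derivative of the perturbed $\phi$ at $(\nu_i,u)$ is
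$$(\dot\lambda,\xi,z)\mapsto\big(\xi,\ -\dot\lambda+\langle A'z,u\rangle,\ B_iz\big).$$
Its determinant is also $\det B_i$.

An eigenvalue $\lambda\in\Lambda$ splits into $\nu_{p+1},\dots,\nu_{p+m(\lambda)}$, where $p$ is the total multiplicity of the smaller elements of $\Lambda$. For $A'$ close to $A$, the corresponding antipodal pairs of zeros lie near the unit eigenvectors of $\lambda$. If there are only two such eigenvectors, one member of each pair lies near each of them.

Finally, $\sum_{i=p+1}^{p+m(\lambda)}(-1)^{i-1}$ equals $0$ for even $m(\lambda)$ and $(-1)^p$ for odd $m(\lambda)$. This is $\sigma\varepsilon(\lambda)$ with $\sigma$ independent of $\lambda$. Stability and additivity of the degree and of the index finish the proof. ∎

## 3. Proof of Theorem A

If $\dim E<\infty$, then $k(x)=0$ and $\omega=\infty$, and all the estimates on $\alpha$ below are trivial. We therefore write them for $\dim E=\infty$.

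For $\lambda\in[a,b]$ put $P(\lambda)=C_0^{-1}\oplus T_1(\lambda)^{-1}:F\to E$. This operator is invertible and depends continuously on $\lambda$. By (1), both $P(\lambda)T(\lambda)$ and $T(\lambda)P(\lambda)$ differ from the identity by operators of finite rank. The first fact gives $\omega(\lambda)\ge\|P(\lambda)\|^{-1}>0$. The second gives
$$\alpha(P(\lambda)B)\le\alpha(B)/\omega(\lambda)\qquad\text{for bounded }B\subset F.\tag{3}$$
Also $|\omega(\lambda)-\omega(\lambda')|\le\|C\|\,|\lambda-\lambda'|$, and $k(\cdot)$ is upper semicontinuous. Hence $\mathcal O$ is open and contains the trivial solutions.

For $\lambda\in(a,b)$ and $x\ne0$ define
$$\Phi_s(\lambda,x)=\Big(\|x\|-1,\ P(\lambda)\big[T(\lambda)x+sN(x/\|x\|)\big]\Big).$$
Its zeros are exactly the points of $\Sigma$ with $\lambda\in(a,b)$. We have $\Phi_s=\mathrm{id}-f(s,\cdot,\cdot)$, where
$$f(s,\lambda,x)=\Big(\lambda+1-\|x\|,\ (1+\lambda-A)x_0-sP(\lambda)N(x/\|x\|)\Big).\tag{4}$$
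Give product spaces the maximum norm. Then the measure $\alpha$ of a bounded subset of $\mathbb R^j\times E$ equals that of its projection to $E$.

**Lemma 2.** *Each $(\bar s,\bar\lambda,\bar x)\in\mathcal O$ with $\bar\lambda\in(a,b)$ has a bounded neighbourhood $Q_*$ in $\mathbb R^2\times E$ and a constant $\kappa<1$ such that $\alpha(f(Q))\le\kappa\,\alpha(Q)$ for all $Q\subset Q_*$. Consequently $\Sigma\cap\mathcal O$ is locally compact.*

*Proof.* Choose $k'>k(\bar x)$ with $|\bar s|k'<\omega(\bar\lambda)$. Let $Q_*$ be the closed ball of small radius $\delta$ about the point. Let $Q\subset Q_*$, and let $B$ be the projection of $Q$ to $E$.

The set $B'=\{x/\|x\|:x\in B\}$ lies in the convex hull of $\{0\}\cup(1-\delta)^{-1}B$. For small $\delta$, the set $N(B')$ is therefore bounded and satisfies $\alpha(N(B'))\le k'\alpha(B)/(1-\delta)$.

The operators $sP(\lambda)$ arising from $Q_*$ form a norm-compact set. Approximating this set by finite nets and using (3), we obtain
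$$\alpha(f(Q))\le \frac{k'}{1-\delta}\Big(\sup_{Q_*}\frac{|s|}{\omega(\lambda)}\Big)\alpha(Q),$$
since the other terms of (4) are bounded and finite-dimensional. The constant is less than $1$ for small $\delta$.

For the closed set $Q=\Sigma\cap Q_*$ we have $\alpha(f(Q))=\alpha(Q)$. So this set is compact. ∎

We use the degree for maps $\mathrm{id}-f$ with $f$ a strict set contraction [13; 14, §9]. It is additive, satisfies excision, and equals the Leray–Schauder degree for compact $f$. It is invariant under homotopies that satisfy $\alpha(f(Q))\le\kappa\alpha(Q)$ with $\kappa<1$ and have no fixed points on the boundary. By the usual excision argument, the domain may vary with the homotopy parameter.

**Proposition 3.** *If $D$ is a compact, relatively open subset of $\Sigma^+\cap\mathcal O$, then $w(D_0)=0$.*

*Proof.* The trace $D_0$ is compact and open among the eigenpoints, so it is a finite union of eigencomponents. Assume it is nonempty, and choose $(a,b)$ containing the $\lambda$-projection of $D$.

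Let $\Omega$ be the open $\delta$-neighbourhood of $D$ in $[0,\infty)\times\mathbb R\times E$. For small $\delta$, the zeros of $\Phi$ in $\overline\Omega$ are exactly $D$, and $\overline\Omega$ is covered by finitely many of the neighbourhoods of Lemma 2. The measure $\alpha$ of a finite union is the maximum of the measures of its members. So $f$ is a strict set contraction on $\overline\Omega$.

Thus $\deg(\Phi_s,\Omega_s,0)$ does not depend on $s\geq0$, where $\Omega_s$ is the $s$-slice of $\Omega$. It is zero for large $s$.

At $s=0$, the map (4) takes values in $\mathbb R\times E_0$, and $\Phi_0$ restricts to $\phi$ on that space. The reduction property of the Leray–Schauder degree and Lemma 1 give
$$0=\deg(\Phi_0,\Omega_0,0)=\sigma w(D_0).\qquad∎$$

*Proof of Theorem A(1).* Replacing $N$ by $-N$ exchanges $\Sigma^+$ and $\Sigma^-$, so assume $X=\Sigma$ or $X=\Sigma^+$. Let $D$ be a compact component of $X\cap\mathcal O$. Its trace is a finite union of eigencomponents, and the remaining trivial solutions form a closed set disjoint from $D$.

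A compact component of a locally compact Hausdorff space has a neighbourhood basis of compact open sets (the Šura-Bura theorem). Hence $D$ lies in a compact open set $D'\subset X\cap\mathcal O$ with $D'_0=D_0$. Apply Proposition 3 to $D'\cap\Sigma^+$. ∎

**Lemma 4.** *Let $N$ and $k$ be as in Theorem A(2). Suppose $x_j\in S$, $(s_j,\lambda_j)\to(s,\lambda)\in\mathcal R$, and $T(\lambda_j)x_j+s_jN(x_j)\to0$. Then $(x_j)$ has a convergent subsequence.*

*Proof.* Since $N$ is bounded, $T(\lambda)x_j+sN(x_j)\to0$. For $B=\{x_j\}$ this gives
$$\omega(\lambda)\alpha(B)\le\alpha(T(\lambda)B)\le|s|\,k\,\alpha(B).$$
Hence $\alpha(B)=0$. ∎

*Proof of Theorem A(2).* Suppose $D$ projects into a compact subset of $\mathcal R$. Then $D\subset\mathcal O$, and $D$ is compact by Lemma 4. By part (1), $w(D_0)=0$. The trace contains an eigencomponent whose weight has sign $\varepsilon(\lambda_*)\ne0$, so it also contains one of the opposite sign. ∎

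**The bound defining $\mathcal R$ is sharp.** On $\ell^2$, let $C$ be the projection onto the first coordinate, $L=I-C$, and $N$ the right shift. Then $k=\omega=1$, and the only eigenvalue is $0$, which is simple. The solutions are
$$\lambda=0,\qquad x=\pm\sqrt{1-s^2}\,(1,-s,s^2,\dots),\qquad |s|<1.$$
Both branches are bounded and end exactly at the boundary of $\mathcal R$.

## 4. Proof of Theorem B

Choose $(a,b)$ containing all the eigenvalues that occur in the given balanced sets, and use the notation of Section 2. Then $n\ge2$, since a single simple eigenvalue carries no balanced set.

### 4.1 Three lemmas

The first lemma uses one coordinate of $x$ to record the parameter $s$.

**Lemma 5.** *Let $W(s,u)$ be a continuous family of tangent vector fields on $M$. If $E_1=0$, assume that $W$ does not depend on $s$. Let $\Delta$ be a compact, relatively open subset of*
$$\mathcal Y=\{(s,u)\in\mathbb R\times M:\ V(u)+sW(s,u)=0\}.$$
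*Then there are a continuous compact $N$ and a homeomorphism $\iota$ of $\Delta$ onto a compact open subset of $\Sigma$. The map $\iota$ preserves $s$, and at $s=0$ it is the identification of Section 2. If $W$ is smooth, then $N$ is smooth of finite type.*

*Proof.* If $E_1\ne0$, choose $e\in E_1$ and $\ell\in E_1^*$ with $\ell(e)=1$. Otherwise put $e=0$ and $\ell=0$. Write each $x$ with $x_0\ne0$ as $x=r(u+y)$, where $r=|x_0|$, $u\in M$ and $y\in E_1$. Define
$$\widetilde N(x)=r\big[\,C\,W(\ell(y),u)-T(\mu(u))e\,\big].$$
By (1), the equation $T(\lambda)x+s\widetilde N(x)=0$ is equivalent to
$$(A-\lambda)u+sW(\ell(y),u)=0,\qquad T_1(\lambda)y=sT_1(\mu(u))e.$$
Taking the inner product of the first equation with $u$ gives $\lambda=\mu(u)$. By (2), $T_1(\lambda)$ is then invertible, so the second equation says $y=se$. The first becomes $V(u)+sW(s,u)=0$. Conversely, these three relations imply both equations. Therefore
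$$\iota(s,u)=\Big(s,\ \mu(u),\ \frac{u+se}{\|u+se\|}\Big)$$
is a homeomorphism of $\mathcal Y$ onto the set of solutions for $\widetilde N$ with $x\in S$ and $x_0\ne0$.

On the compact set $\iota(\Delta)$ we have $|x_0|>\delta$ for some $\delta>0$. Take a smooth function $\chi$ that vanishes near $0$ and equals $1$ on $[\delta,\infty)$. Put $N(x)=\chi(|x_0|)\widetilde N(x)$, with $N(x)=0$ when $x_0=0$.

Since $N=\widetilde N$ on the open set $\{|x_0|>\delta\}$, the set $\iota(\Delta)$ is open in $\Sigma$. The map $N$ depends only on $x_0$ and $\ell(x-x_0)$, and it takes values in $F_0+\operatorname{span}\{Le,Ce\}$. It is continuous, and it is smooth if $W$ is. ∎

Every component of the compact open set $\iota(\Delta)$ is a component of $\Sigma$.

**Lemma 6.** *Let $Z\subset V^{-1}(0)$ be balanced, and put $Z'=V^{-1}(0)\setminus Z$. Then $Z$ lies in one component of $M\setminus Z'$. If $n\ge3$, then $M\setminus Z'$ is connected.*

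*Proof.* Let $n\ge3$. Suppose a component of $Z'$ has codimension at most one in $M$. It is then the whole unit sphere of an eigenspace of dimension at least $n-1$. At most one other eigenvalue remains, and it is simple, so $Z$ cannot be balanced. Hence $Z'$ is a finite union of closed submanifolds of codimension at least two, and its complement is connected.

Let $n=2$, so that $M$ is a circle. If $A$ has only one eigenvalue, then $Z'$ has at most one point. Otherwise $V$ has four zeros, whose weights alternate between $1$ and $-1$ around the circle. Then $Z$ consists of two adjacent zeros or of all four. ∎

The third lemma is Hopf's classical cancellation of zeros.

**Lemma 7.** *Let $U\subset M$ be open and connected. Let $Y$ be a smooth vector field on $M$ whose zero set $Z$ in $U$ is compact and has total index zero. Then there are a compact connected set $K$, with $Z\subset K\subset U$, and a smooth field $G$ on $M$ that has no zeros in $U$ and equals $Y$ outside $K$.*

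*Proof.* If $U=M$, the sphere $M$ has Euler characteristic zero. It is then odd-dimensional and has a nowhere vanishing field. Take $K=M$.

Otherwise identify $U$ with an open subset of $\mathbb R^{n-1}$ by stereographic projection. Choose a compact connected smooth domain $K_0\subset U$ with $Z$ in its interior. The map $Y/|Y|:\partial K_0\to S^{n-2}$ has degree zero.

Hopf's extension theorem [15, Chapter 5, §1] says that a map of degree zero from the boundary of a compact connected oriented $d$-manifold to $S^{d-1}$ extends over the manifold. (For $d=1$ this just says that $Y$ has the same sign at both ends of the interval $K_0$.) So $Y|_{\partial K_0}$ extends over $K_0$ without zeros. Smooth the resulting field inside a slightly larger compact connected set $K\subset U$. ∎

### 4.2 The case $E_1\ne0$

Let $Z_1,\dots,Z_r$ be disjoint balanced sets, and let $Z'$ be the set of the remaining zeros of $V$. By Lemma 6, each $Z_j$ lies in a connected open set $U_j$ that contains no other zero of $V$. By Lemma 1, its total index is zero.

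Starting from $V^0=V$, apply Lemma 7 successively to $V^{j-1}$ in $U_j$. This gives compact connected sets $K_j$, with $Z_j\subset K_j\subset U_j$, and fields $V^j$ equal to $V^{j-1}$ outside $K_j$. The zero set of $V^j$ is $Z'\cup Z_{j+1}\cup\dots\cup Z_r$, and $V^j=V$ near this set. So the induction can proceed.

Choose smooth functions $\rho_j:M\to[0,1]$ with $\rho_j^{-1}(0)=K_j$. Choose a smooth $\beta:\mathbb R\to[0,1]$ that equals $1$ outside $(-\frac14,\frac14)$ and vanishes only at $0$, where it vanishes to infinite order. Put $V_s=V$ for $|s|\le\frac12$, put $V_s=V^r$ for $|s|\ge r+\frac12$, and in between put
$$V_s=\big(\rho_j+\beta(|s|-j)(1-\rho_j)\big)\cdot\begin{cases}V^{j-1},& j-\frac12\le|s|\le j,\\ V^{j},& j\le|s|\le j+\frac12.\end{cases}$$
This family is smooth, because $\rho_jV^{j-1}=\rho_jV^j$ and $\beta$ is flat at $0$. Its zero set is the disjoint union of the closed set $\mathbb R\times Z'$ and the compact connected sets
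$$\Delta_j=([-j,j]\times Z_j)\cup(\{-j,j\}\times K_j),\qquad 1\le j\le r.$$

Apply Lemma 5 with $\Delta=\bigcup_j\Delta_j$ and $W(s,\cdot)=(V_s-V)/s$, which we take to be zero near $s=0$. Each $\iota(\Delta_j)$ is a compact open component of $\Sigma$ with trace $Z_j$. This proves part (2), and part (1) whenever $E_1\ne0$.

### 4.3 The case $E_1=0$

Now $n=\dim E\ge3$. Put $Z'=V^{-1}(0)\setminus Z$.

**Step 1.** *There are a connected open set $U\supset Z$, disjoint from $Z'$, and a smooth nowhere vanishing field $W$ on $U$, such that*
$$\Gamma=\{u\in U:\ V(u)\in\mathbb R\,W(u)\}$$
*is compact.*

The set $\Gamma$ is closed in $U$, so it suffices to place it inside a compact subset of $U$. There are three cases.

*(i) $Z'=\emptyset$.* Apply Lemma 7 to $V$ with $U=M$, and take $W=G$.

*(ii) $Z'\ne\emptyset$ and $n$ is odd.* Apply Lemma 7 to $V$ in the connected set $U=M\setminus Z'$. Identify $U$ with an open subset of $\mathbb C^{(n-1)/2}$ and take $W=iG$. On $U\setminus K$ we have $W=iV\neq0$, so $\Gamma\subset K$.

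*(iii) $Z'\ne\emptyset$ and $n$ is even.* The Euler characteristic of $M$ is zero. By Lemma 1 and the Poincaré–Hopf theorem, $Z'$ is balanced too. So $M\setminus Z$ is connected by Lemma 6.

Join the components of $Z'$ by finitely many geodesic segments in $M\setminus Z$, obtaining a compact connected set $Z''\supset Z'$. The components of $Z'$ have codimension at least two, by the proof of Lemma 6. So do the segments, since $\dim M\ge3$. Hence $M\setminus Z''$ is connected.

Apply Lemma 7 to $V$ in $M\setminus Z''$, obtaining $K$ and $G$. Apply it again to $G$, in the component of $M\setminus K$ containing $Z''$. This gives a compact set $K'\supset Z'$ disjoint from $K$, and a nowhere vanishing field $G'$ on $M$ equal to $V$ outside $K\cup K'$.

Let $U$ be the component of $M\setminus K'$ containing $K$. It lies in the complement of a point of $M$, which is contractible. So the subbundle $(G')^\perp$ of $TM$ is trivial over $U$. Let $W$ be a smooth nowhere vanishing section of it. Then $\Gamma\subset K$.

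**Step 2.** *We may also arrange that $Z$ lies in one component of $\Gamma$.*

Clearly $Z\subset\Gamma$, so assume that $Z$ is disconnected. Since $U$ is connected and has dimension at least two, there is a smooth embedded arc $\gamma:[0,1]\to U$ through one chosen point of each component of $Z$. We may take $\gamma$ real analytic: approximate it in $C^1$ by a polynomial curve in $E_0$ through the same points, and project radially to $M$.

The analytic map $V\circ\gamma$ is not identically zero, since otherwise the arc would connect different components of $Z$ inside $Z$. It therefore has finitely many zeros, each of finite order. Hence
$$V(\gamma(t))=p(t)\,Y(\gamma(t)),$$
where $p$ is a polynomial and $Y$ is a smooth nowhere vanishing section of $TM$ along the arc.

Extend $Y$ without zeros to a contractible open neighbourhood $B\subset U$ of the arc. Since $B$ is contractible and $\mathbb R^{n-1}\setminus\{0\}$ is connected, there is a smooth homotopy $W_\tau$ of nowhere vanishing fields on $B$ with $W_0=W$ and $W_1=Y$.

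Take a smooth function $\tau:B\to[0,1]$ with compact support that equals $1$ on the arc. On $B$, replace $W(u)$ by $W_{\tau(u)}(u)$. The new field has no zeros. The new $\Gamma$ is still compact, and it contains the connected set $Z\cup\gamma([0,1])$.

**Step 3.** Multiply $W$ by a smooth cutoff that has compact support in $U$ and equals $1$ on an open set $U'\supset\Gamma$. This makes $W$ a smooth field on $M$. The set
$$\Delta=\{(s,u)\in\mathbb R\times U':\ V(u)+sW(u)=0\}$$
is the graph of $s=-\langle V,W\rangle/|W|^2$ over $\Gamma$. It is compact and open in $\mathcal Y$. Its slice at $s=0$ is $Z$, and $\{0\}\times Z$ lies in one component of $\Delta$. Lemma 5 now completes the proof of part (1).

### 4.4 Stability

In both cases we have found a compact open subset $D'$ of $\Sigma$ with trace $Z$. Choose a small bounded open neighbourhood $\Omega$ of $D'$ in $\mathbb R\times J\times S$ such that $\overline\Omega\cap\Sigma=D'$ and $\lambda\in[a,b]$ on $\overline\Omega$. By Lemma 4,
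$$\inf_{\partial\Omega}\|T(\lambda)x+sN(x)\|>0.$$
So if $N'$ is continuous, compact and uniformly close to $N$, the problem for $N'$ has no solution on $\partial\Omega$.

Its component through any point of $\{0\}\times Z$ therefore stays in $\Omega$, and is compact by Lemma 4. By Theorem A, the trace of this component is a balanced subset of $Z$. Under the hypothesis of part (3), it equals $Z$. ∎

## 5. Proof of Theorem C and of the Corollary

Call a real nilpotent matrix $A$ *removable* if there is a real matrix $B$ such that $\det(\lambda-A-sB)\ne0$ on a punctured neighbourhood of the origin of $\mathbb R^2$. Let $J_d$ be the nilpotent Jordan block of size $d$, with ones above the diagonal, and let $\mathsf e_{ij}$ be the matrix units.

**Lemma 8.** *Every nilpotent matrix of even size $n$ that is not similar to $J_2$ is removable.*

*Proof.* Expanding the determinant gives three basic cases.

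| $A$ | $B$ | $\det(\lambda-A-sB)$ |
|---|---|---|
| $0$, with $n=2$ | $\mathsf e_{12}-\mathsf e_{21}$ | $\lambda^2+s^2$ |
| $J_3\oplus J_1$ | $\mathsf e_{34}-\mathsf e_{41}$ | $\lambda^4+s^2$ |
| $J_n$, with $n\ge4$ | $\mathsf e_{11}+\mathsf e_{n2}-\mathsf e_{n-1,1}$ | $\lambda^n-s\lambda^{n-1}+s^2$ |

In the last row, the cycles $(2,\dots,n)$ and $(1,\dots,n-1)$ contribute $-s(\lambda-s)$ and $s\lambda$ respectively. The resulting polynomial equals
$$(s-\tfrac12\lambda^{n-1})^2+\lambda^n(1-\tfrac14\lambda^{n-2}),$$
which is positive in a punctured neighbourhood of the origin.

For the remaining cases we use induction on $n$. Here $n\ge4$, and $A$ has at least two Jordan blocks. The eigenvectors of the two largest blocks span an invariant plane on which $A=0$. On the quotient, these two blocks are each shortened by one. The quotient is $J_2$ only when $A$ is $J_3\oplus J_1$, which has been treated.

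So both the restriction and the quotient are removable. Choose a complement to the plane, and let $B$ be block diagonal with the two corresponding matrices as its blocks. Then $A+sB$ is block triangular, and the two determinants multiply. ∎

*Proof of Theorem C.* Translate $\lambda$ so that $\lambda_*=0$, and use (1) with $\Lambda=\{0\}$. Then $A$ is nilpotent of even size.

If $A$ is removable, put $Nx=CBx_0$. Then $T(\lambda)+sN=C_0(A+sB-\lambda)\oplus T_1(\lambda)$ has the required property.

Otherwise $E_0$ has a basis $v_1,v_2$ with $Av_1=0$ and $Av_2=v_1$. Since $\dim E\ge3$, we can choose $e\in E_1$ and $\ell\in E_1^*$ with $\ell(e)=1$. For $x=\xi_1v_1+\xi_2v_2+y$ with $y\in E_1$, put
$$Nx=\ell(y)\,Cv_2+\xi_1T(0)e.$$
For small $\lambda$, the equation $(T(\lambda)+sN)x=0$ reads
$$\xi_2=\lambda\xi_1,\qquad \lambda\xi_2=s\,\ell(y),\qquad y=-s\,\xi_1T_1(\lambda)^{-1}T_1(0)e.$$
Hence $(\lambda^2+s^2h(\lambda))\xi_1=0$, where $h(\lambda)=\ell(T_1(\lambda)^{-1}T_1(0)e)$ is continuous and $h(0)=1$. For small $(s,\lambda)\ne(0,0)$ this forces $x=0$. The operator $T(\lambda)+sN$ is Fredholm of index zero, so it is invertible. ∎

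*Proof of the Corollary.* Theorem A gives (1)⇒(2), and Theorem C gives (3)⇒(1). If (3) fails for some $N$, the trivial solutions over $\lambda_*$ form a compact open subset of $\Sigma$. Then (GP) fails for that $N$. This proves (2)⇒(3). ∎

**Dimension two is an exception.** Let $E=F=\mathbb R^2$ be Euclidean and let $C=I$. The tangential part of the problem is a scalar equation $v(\theta)+s\,h(\theta)=0$ on the circle, and the normal part determines $\lambda$. Through a solution with $h(\theta)=0$ passes a whole line of solutions. Near a solution with $h(\theta)\ne0$, the solution set is the graph of $s=-v/h$.

So the projection of a compact component to the circle is open and closed. Such a component is a graph over the whole circle and contains every trivial solution. For $L=\operatorname{diag}(-1,1)$, the balanced pairs of points are therefore never realized.

For $L=J_2$, the zeros of $v$ are isolated. The same description shows that each trivial solution is a limit of nontrivial ones, for every $N$.

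## 6. Proof of Theorem D

**(1)** Let $E=F=\mathbb R^2\oplus E_1$, where $E_1$ is a nonzero separable Hilbert space. Put
$$L=\operatorname{diag}(-1,1)\oplus I,\qquad C=I\oplus0.$$
The eigenvalues are $-1$ and $1$, and both are simple. With $u=(\cos\theta,\sin\theta)$ we have $V=\sin2\theta\,\partial_\theta$. The eigenvectors for $-1$ are at $\theta=0$ and $\theta=\pi$. Define
$$p(t,\theta)=(\sin\theta-t)\big((1+\cos\theta+2t)^2-\sin^2\theta\big),\qquad q(t,\theta)=1+\cos\theta+t^2.$$

The analytic function $p-q\sin2\theta$ vanishes on $t=0$, and vanishes to order at least three at $(0,\pi)$. So it equals $tg$, where $g$ is analytic and vanishes to order at least two at $(0,\pi)$. That point is the only zero of $q$, and it is a nondegenerate minimum. Hence $g/q$ is bounded for $|t|\le1$. It follows that
$$W(s,\theta)=\frac1s\Big(\frac{p(s^2,\theta)}{q(s^2,\theta)}-\sin2\theta\Big)\partial_\theta\quad(s\ne0),\qquad W(0,\theta)=0,$$
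is continuous.

The zero set $\mathcal Y$ of $V+sW$ consists of the four trivial points and the sets
$$\begin{aligned}
s^2&=\sin\theta, &&0<\theta<\pi,\\
2s^2&=\sin\theta-1-\cos\theta, &&\pi/2<\theta<\pi,\\
2s^2&=-\sin\theta-1-\cos\theta, &&\pi<\theta<3\pi/2.
\end{aligned}$$
Counting both signs of $s$, these are six open arcs. They are pairwise disjoint and relatively closed in $\{s\ne0\}$. The set $\mathcal Y$ is compact, so Lemma 5 gives a continuous compact $N$ for which $\iota(\mathcal Y)$ is open and closed in $\Sigma$.

Consider a connected set of nontrivial solutions whose closure contains the trivial solution at $\theta=0$. It lies in $\iota(\mathcal Y)$, and hence in the image of one of the two arcs $s=\pm\sqrt{\sin\theta}$. Its closure is bounded, and the only trivial solutions it can contain are those at $\theta=0$ and $\theta=\pi$. Both have eigenvalue $-1$. This contradicts the conjecture.

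**(2)** We use a lemma of Furi and Pera, stated as [1, Lemma 4.1]. Let $K$ be a compact subset of a locally compact metric space $X$, and suppose that every compact subset of $X$ containing $K$ has nonempty boundary. Then $X\setminus K$ contains a connected set whose closure in $X$ is noncompact and meets $K$.

Let $K$ be the set of trivial solutions over $\lambda_*$, and let $X=K\cup(\Sigma\cap\{s>0\})$. This set is open in $\Sigma^+$, so it is locally compact. A compact subset of $X$ containing $K$ and having empty boundary would be open in $\Sigma^+$. Its trace would have weight $\pm2$, contradicting Proposition 3.

So there is a connected set of solutions with $s>0$ whose closure in $X$ meets $K$ and is noncompact. If this set is bounded, its closure in $\Sigma$ is compact by Lemma 4. That closure must then contain a point of $\Sigma^+\setminus X$, which is a trivial solution with $\lambda^*\ne\lambda_*$. ∎
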